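\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\voct}{{v_{\rm oct}}}
\newcommand{\cut}{\backslash\backslash}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title{Sharp volume bounds for trivalent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an orientable hyperbolic 3--manifold whose totally geodesic boundary includes $p$ thrice-punctured spheres has at least the volume of $p-2$ regular ideal octahedra. This doubles the coefficient given by Miyamoto's inequality, and determines the least volume of a hyperbolic trivalent graph with any given number of vertices.
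\end{abstract}

\maketitle

\section{Introduction}

A basic problem in hyperbolic geometry is to find the least volume of a 3--manifold with prescribed ends. For orientable manifolds with $n$ cusps, Agol solved the case $n=2$~\cite{agol} and Yoshida the case $n=4$~\cite{yoshida:four}. Agol conjectured that the least volume is asymptotic to $n\,\voct$, where $\voct=3.6638\ldots$ is the volume of the regular ideal octahedron.

Here we solve the corresponding problem for graphs. A trivalent graph in a closed orientable 3--manifold is \emph{hyperbolic} if its exterior has a finite volume hyperbolic metric in which the meridians are parabolic and each vertex gives a totally geodesic thrice-punctured sphere in the boundary. The simplest such graphs were tabulated by Heard, Hodgson, Martelli and Petronio~\cite{hhmp}. How small can the volume be when there are $p$ vertices?

Miyamoto~\cite{miyamoto} proved that a hyperbolic 3--manifold $N$ with totally geodesic boundary satisfies
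\begin{equation}\label{eqn:miyamoto}
\vol(N)\ \geq\ \tfrac12\,|\chi(\partial N)|\,\voct .
\end{equation}
For a graph this gives $p\,\voct/2$, which is attained for $p=2$ and $p=4$. A planar graph has a reflection surface, and applying \eqref{eqn:miyamoto} to that surface improves the bound to $(p-2)\,\voct$. This is the estimate of Futer, Kalfagianni and Purcell for fully augmented links~\cite{fkp}. A general graph has no such surface, and to our knowledge $p\,\voct/2$ has remained the best lower bound. We show that the planar bound always holds.

\begin{theorem}\label{thm:main}
Let $N$ be a connected, orientable, finite volume hyperbolic 3--manifold with totally geodesic boundary. If $p$ components of $\partial N$ are thrice-punctured spheres, then
\[ \vol(N)\ \geq\ (p-2)\,\voct. \]
If some cusp of $N$ meets none of these $p$ components, then $\vol(N)\geq p\,\voct$.
\end{theorem}

\begin{theorem}\label{thm:graphs}
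For every even $p\geq 4$, the least volume of a hyperbolic trivalent graph with $p$ vertices, in any closed orientable 3--manifold, is exactly $(p-2)\,\voct$.
\end{theorem}

Theorem~\ref{thm:main} also applies to manifolds without boundary. It was known that $k$ disjoint thrice-punctured spheres force a volume of at least $k\,\voct$; see~\cite{yoshida:unions}. When they do not separate, the coefficient doubles.

\begin{corollary}\label{cor:pants}
Let $M$ be an orientable finite volume hyperbolic 3--manifold containing $k$ disjoint essential thrice-punctured spheres with connected complement. Then $\vol(M)\geq 2(k-1)\,\voct$.
\end{corollary}

In particular, the bound of~\cite{fkp} for a fully augmented link with $k$ crossing circles holds for every hyperbolic link with $k$ crossing circles bounding disjoint twice-punctured discs, whatever the rest of the diagram may be.

The proof is an induction along a hierarchy. As in Thurston's hyperbolization theorem~\cite{morgan}, each surface that we cut along becomes a mirror, meeting the earlier mirrors at right angles. By work of Agol, Storm and Thurston~\cite{ast}, a cut does not increase the volume. The idea of combining their inequality with Culler--Shalen theory, annular compressions and \eqref{eqn:miyamoto} is due to Agol~\cite{agol}, and \eqref{eqn:miyamoto} was applied to right-angled polyhedra by Atkinson~\cite{atkinson}. Our contribution is to cut repeatedly without touching the thrice-punctured spheres, and to find an error term that does not accumulate.

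The argument depends on the rigidity of the thrice-punctured sphere, and it does not prove Agol's conjecture on cusps. We do expect the following extension.

\begin{conjecture}
A connected orientable hyperbolic 3--manifold with $b$ totally geodesic boundary components has volume at least $(b-2)\,\voct$.
\end{conjecture}

\section{Patterned manifolds}\label{sec:patterns}

This section introduces the manifolds over which we induct, and states the inequality that we prove for them. From now on, 3--manifolds are compact and orientable, with cusps represented by subsurfaces of the boundary.

\begin{define}
A \emph{patterned manifold} is a connected irreducible 3--manifold $Z$ with a trivalent graph in $\partial Z$, the \emph{pattern}, which may have circle components. The closure of each complementary region is labeled as a \emph{face} or a \emph{cusp}, so that
\begin{enumerate}
\item the two sides of each edge lie in different regions; and
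\item the cusps are disjoint, and each is a torus, an annulus with no vertices, or a disc with four vertices.
\end{enumerate}
An edge between two faces is a \emph{ridge}. The \emph{weight} $w(c)$ of a curve or arc $c$ transverse to the pattern is its number of intersections with the pattern. The \emph{area} of a face $A$ with $n$ vertices is $a(A)=-\chi(A)+n/4$.
\end{define}

By (1), no closed curve has weight one, and no boundary circle of a face has exactly one vertex.

If $Z$ has $m$ faces, reflect in them to obtain a manifold $M(Z)$ with an action of $G=(\ZZ/2)^m$ and fundamental domain $Z$. The cusps lift to the boundary tori of $M(Z)$, and the faces lift to the \emph{mirrors}. We call $Z$ \emph{hyperbolic} if the interior of $M(Z)$ has a complete hyperbolic metric of finite volume. Then $G$ may be taken to act by isometries~\cite{dl}. The faces of $Z$ become totally geodesic, with hyperbolic area $2\pi a(A)$, and meet at right angles. The universal cover of $Z$ is then a convex right-angled polyhedron in $\HH^3$, usually with infinitely many faces, truncated at its cusps.

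More generally, $Z$ is \emph{sound} if $M(Z)$ is irreducible with incompressible boundary. Unless $M(Z)$ is a torus bundle, its JSJ tori can be chosen $G$--invariant~\cite{ms}. If an element of $G$ exchanges the sides of one of them, replace it by two parallel copies. The hyperbolic part of $M(Z)$ then covers a union of hyperbolic patterned manifolds, the \emph{pieces} of $Z$. We define $\vol(Z)$ to be the sum of their volumes, and define $\vol(M(Z))$ likewise. This is a multiple of the simplicial volume, so it is additive under cutting along incompressible tori.

\begin{lemma}\label{lem:miyamoto}
If $A_1,\dots,A_k$ are disjoint faces of a hyperbolic patterned manifold $N$, then $\vol(N)\geq \frac12\,\voct\sum a(A_i)$. Every face of $N$ that is not a disc has area at least $1/2$.
\end{lemma}

\begin{proof}
Reflect in the other faces and apply \eqref{eqn:miyamoto}. A face with $\chi<0$ has area at least $1$. A face with $\chi=0$ has positive area, so it has a vertex, and hence at least two.
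\end{proof}

\begin{define}\label{def:eps}
A \emph{marking} of $Z$ is a set of $p(Z)$ faces, each a pair of pants whose boundary circles lie on annular cusps. A cusp is \emph{bound} if it meets a marked face, and \emph{free} otherwise. Let $\partial_0Z$ be the union of the unmarked faces and the free cusps. The boundary circles of $\partial_0Z$ are called \emph{legs}. Define $\eps(Z)$ by the first line that applies:
\[
\eps(Z)=\begin{cases}
0 & \text{if there is a free cusp, or a pattern component with $\geq4$ vertices,}\\
1/4 & \text{if there is a vertex,}\\
1/2 & \text{if there is a ridge,}\\
1 & \text{if there is a leg,}\\
2 & \text{otherwise.}
\end{cases}
\]
\end{define}

\begin{theorem}\label{thm:pattern}
Every marked hyperbolic patterned manifold $N$ satisfies
\begin{equation}\label{eqn:goal}
\vol(N)\ \geq\ \big(p(N)-\eps(N)\big)\,\voct .
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:induction}. It uses the following consequences of convexity.

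\begin{lemma}\label{lem:convex}
Let $N$ be hyperbolic, with $p(N)\geq1$.
\begin{enumerate}
\item Let $D\subset\partial_0N$ be a disc whose boundary misses the cusps and has weight at most $3$. Then the pattern in $D$ is empty, an arc, or a tripod.
\item A nontrivial simple closed curve in a face that is homotopic into a cusp is parallel, in that face, to an end of that cusp.
\item If nontrivial simple closed curves in two disjoint faces are homotopic, then they are parallel to the two ends of one annular cusp.
\item An incompressible annulus with both ends on cusps is parallel into a cusp.
\end{enumerate}
\end{lemma}

\begin{proof}
In a convex right-angled polyhedron, faces are simply connected and two faces share at most one ridge. Moreover, a set of faces has a common point whenever their planes do~\cite{andreev}. Thus three pairwise adjacent faces meet at a vertex, and disjoint faces have disjoint planes.

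For (1), it follows that a lift of $\partial D$ bounds a disc of the stated kind in the boundary of the universal cover. This disc is the lift of $D$, since otherwise $N$ would be a ball. For (2), the curve is a parabolic element in a totally geodesic face, so it surrounds a puncture of that face. For (3), an isometry of infinite order preserving two disjoint planes is parabolic, so (2) applies. For (4), a parabolic element preserves only one of the horoballs covering the cusps, and this horoball meets the polyhedron in a convex set.
\end{proof}

\section{Cutting along surfaces}\label{sec:cuts}

Next we describe the surfaces along which we cut, and show that the marked faces survive. We write $M\cut S$ for $M$ cut along $S$, and $D(M\cut S)$ for its double along the copies of $S$.

\begin{theorem}[\cite{ast, cfw}]\label{thm:ast}
Let $M$ be irreducible, with boundary a union of incompressible tori. Let $S\subset M$ be a two-sided incompressible surface whose components have negative Euler characteristic. Then
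\[ \vol(M)\ \geq\ \tfrac12\,\vol(D(M\cut S)). \]
If $M$ is hyperbolic and equality holds, then $S$ is homotopic to a cover of an embedded totally geodesic surface $S_0$, and the hyperbolic part of $D(M\cut S)$ is $D(M\cut S_0)$.
\end{theorem}

For hyperbolic $M$ this is \cite[Theorem~9.1]{ast} and \cite[Theorem~5.5]{cfw}; see also the proof of \cite[Theorem~3.5]{agol}. In general, isotope $S$ to meet the JSJ tori minimally. These tori give rise to incompressible tori in the double, and Seifert fibered pieces give rise to graph manifolds, so the inequality follows by additivity.

\begin{define}
A properly embedded two-sided surface $C$ in a marked patterned manifold $Z$ is \emph{admissible} if it is transverse to the pattern, misses the marked faces, and meets the bound cusps in core circles. Write $\widetilde C$ for its preimage in $M(Z)$, and set $a(C)=-\chi(C)+w(\partial C)/4=-\chi(\widetilde C)/|G|$.

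We call $C$ \emph{reduced} if, whenever an embedded annulus in $Z\cut C$ joins a curve in $C$ to the core of a bound cusp, that curve is parallel in $C$ to a boundary circle on a bound cusp. A \emph{cut} is a reduced admissible surface $C$ such that $\widetilde C$ is incompressible and each component of $C$ has $a>0$.
\end{define}

If $C$ is a cut in a hyperbolic patterned manifold $N$, then each component $Z$ of $N\cut C$ is a marked patterned manifold, with the copies of $C$ as new unmarked faces. It is sound, because $M(Z)$ covers a component of $D(M(N)\cut\widetilde C)$. By Theorem~\ref{thm:ast},
\begin{equation}\label{eqn:cut}
\vol(N)\ \geq\ \sum_Z\vol(Z).
\end{equation}

\begin{lemma}\label{lem:survive}
Let $Z$ be sound, and let $Q$ be an incompressible face with $\chi(Q)<0$ whose boundary circles lie on annular cusps. Suppose every incompressible annulus from $Q$ to a face is parallel either into $Q$, or into the union of a cusp and collars of its ends. Then $Q$ misses the images of the JSJ tori, and either
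\begin{enumerate}
\item $Q$ and its cusps lie in a single piece of $Z$; or
\item $Z$ has at most two faces, and every cusp meets $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a JSJ torus $T$ meets the preimage $\widetilde Q$. Its image in $Z$ is a two-sided Euclidean 2--orbifold having a boundary circle in $Q$. That circle has no corners, so the image is an incompressible annulus from $Q$ to a face. By hypothesis, $T$ is then compressible or boundary parallel, which is absurd.

Thus each component of $\widetilde Q$ lies in one JSJ component $J$. If $J$ is hyperbolic, (1) holds. If $J$ is Seifert fibered, then the component of $\widetilde Q$ is horizontal, so it meets every boundary torus of $J$. Hence $J=M(Z)$, and every cusp meets $Q$. The two components of $M(Z)\cut\widetilde Q$ are $I$--bundles, each containing $2^{m-1}$ copies of $Q$ in its horizontal boundary. So $m\leq 2$.
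\end{proof}

\begin{lemma}\label{lem:pieces}
Let $C$ be a cut in a marked hyperbolic patterned manifold $N$, and let $Z$ be a component of $N\cut C$. If the pieces of $Z$ satisfy \eqref{eqn:goal} for all markings, then $\vol(Z)\geq (p(Z)-\eps(Z))\,\voct$.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:survive} for a marked face $Q$. Take an incompressible annulus in $Z$ from $Q$ to a face. Its end in $Q$ is parallel to a bound cusp. Its other end is parallel to a bound cusp either in a face of $N$, by Lemma~\ref{lem:convex}(2), or in $C$, which is reduced. By Lemma~\ref{lem:convex}(4), the annulus cuts off a solid torus next to a cusp of $N$. A component of $C$ inside this solid torus would have $a\leq0$, so there is none. Thus the annulus is parallel in $Z$ as required.

Suppose alternative (2) holds for some $Q$. Then the faces of $Z$ are $Q$ and a copy of a component of $C$, and there are no ridges or free cusps. So $p(Z)=1\leq\eps(Z)$.

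Otherwise every marked face lies in a piece. If there are no JSJ tori, then $Z$ is itself a piece or $p(Z)=0$. If there are JSJ tori, they miss the marked faces, so they give each piece a free cusp. Then each piece has $\eps=0$, and summing gives $\vol(Z)\geq p(Z)\,\voct$.
\end{proof}

Say that $N'$ is \emph{simpler} than $N$ if it has smaller volume, or if it has the same volume and its faces have larger total area. A connected surface $C$ is \emph{trivial} if it cuts off a submanifold $Z$ such that $\pi_1(C)\to\pi_1(Z)$ is onto.

\begin{lemma}\label{lem:simpler}
Let $N$ be hyperbolic, and let $C$ be a connected, nontrivial, reduced admissible surface such that $\widetilde C$ has no compressing disc. Then $C$ is a cut, and all pieces of the components of $N\cut C$ are simpler than $N$.
\end{lemma}

\begin{proof}
The group $G$ permutes the components of $\widetilde C$ transitively. If $a(C)\leq0$, each of them bounds a ball or is boundary parallel, since $M(N)$ is hyperbolic. The regions they cut off are permuted transitively by a finite group, so they are not nested. Hence these regions cover a component $Z$ of $N\cut C$ whose orbifold fundamental group is carried by $C$. Killing the reflections shows that $C$ is trivial. Thus $a(C)>0$.

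Suppose that a piece has the same volume as $N$. Then equality holds in Theorem~\ref{thm:ast}, the surface $S_0$ is $G$--invariant, and the piece is $(M(N)\cut S_0)/G$. If $S_0$ is not contained in the mirrors, the total area of the faces has increased.

Otherwise a component $S$ of $\widetilde C$ is isotopic into the mirror of a reflection $r$. If $rS=S$, then $r|_S$ is periodic and homotopic to the identity, hence is the identity. This is impossible because $S$ is transverse to the mirrors. So $S\cup rS$ bounds a product, which by transitivity contains no other component of $\widetilde C$. The orbifold fundamental group of its quotient is generated by that of $C$ and a reflection, and again $C$ is trivial.
\end{proof}

\subsection{Finding cuts}
An admissible surface $C\subset Z$ is \emph{$\partial_0$--incompressible} if it has no boundary compression along an arc in $\partial_0Z$. It is \emph{essential} if, in addition, it is connected, reduced, incompressible, not a disc, and has a boundary curve in $\partial_0Z$ that is not parallel to a leg.

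A \emph{shortcut} for $C$ is a disc $E\subset\partial_0Z$ with $\partial E=\beta\cup\beta'$, where $\beta'=E\cap\partial C$ is an arc, $\beta$ misses the cusps, $w(\beta)\leq1$, and $w(\beta)<w(\beta')$. Isotopy across a shortcut lowers the weight of $\partial C$, so shortcuts can always be removed.

\begin{lemma}\label{lem:tight}
Let $Z$ be a marked patterned manifold.
\begin{enumerate}
\item If $C$ is a compressing disc for $\partial_0Z$ of least weight, then $C$ is nontrivial and $\widetilde C$ has no compressing disc.
\item Suppose $\partial_0Z$ is incompressible. If $C$ is connected, incompressible, $\partial_0$--incompressible, not a disc, and has no shortcut, then $\widetilde C$ has no compressing disc.
\item Essential surfaces are nontrivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\widetilde C$ compresses. The equivariant loop theorem~\cite{my} gives a compressing disc that is equal to or disjoint from each of its translates. Push it off any mirror containing it. Its stabilizer has a fixed point, and so is generated by at most two reflections. Hence it covers a disc $\Delta\subset Z$. Since $C$ has no compressing disc, $\partial\Delta=\alpha\cup\beta$, where $\alpha$ is an arc in $C$ and $\beta$ is an arc of weight at most $1$ in the unmarked faces.

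If $\alpha$ cuts off a disc $\Delta'\subset C$ with $\partial\Delta'=\alpha\cup\beta'$, then $w(\beta')>w(\beta)$. Otherwise the two weights would be equal, and $\Delta'$ would lift to a disc in $\widetilde C$ with the same boundary as the compressing disc.

In (1), this applies to both halves of $C$. So both discs obtained by surgery along $\Delta$ have smaller weight, and one of them compresses $\partial_0Z$, a contradiction. If $C$ were trivial, $\partial C$ would bound a disc in $\partial Z$. That disc contains no marked face, and so lies in $\partial_0Z$, again a contradiction. (We only use (1) for hyperbolic $Z$, where marked faces are incompressible.)

In (2), the disc $\Delta'$ exists by $\partial_0$--incompressibility. Then $\beta\cup\beta'$ bounds a disc in $\partial_0Z$. No curve of $\partial C$ is nullhomotopic, so this disc is a shortcut.

For (3), a trivial incompressible surface is parallel to a subsurface $Y$ of $\partial Z$. Let $\eta\subset\partial C\cap\partial_0Z$ be a curve not parallel to a leg. The component of $Y\cap\partial_0Z$ next to $\eta$ is neither a disc nor an annulus ending on a leg. So it contains an arc with both ends on $\partial C$ that is essential in $Y$. This arc gives a boundary compression.
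\end{proof}

\begin{lemma}\label{lem:exist}
Let $N$ be hyperbolic, with $\partial_0N$ incompressible.
\begin{enumerate}
\item If a component of $\partial_0N$ has positive genus, then $N$ contains a non-separating essential surface.
\item Suppose $\partial_0N$ is planar, and $\gamma\subset\partial_0N$ is a nontrivial simple closed curve not homotopic into a bound cusp. Then $N$ contains an essential surface whose boundary cannot be isotoped off $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we first find an action of $\pi_1(N)$ on a tree, in which the cores of the bound cusps fix vertices and a curve $\gamma\subset\partial_0N$ does not.

For (1), attach 2--handles along the bound cusps. The result has a boundary component of positive genus. By duality, some integral cohomology class is nonzero on a boundary curve $\gamma$, which we may take in $\partial_0N$. This class gives an action on a line.

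For (2), $N$ has no torus cusps, and together with its bound cusps it is a pared manifold. By Thurston's theorem it has a geometrically finite hyperbolic structure whose parabolic locus is exactly the bound cusps. The quasiconformal deformations of this structure are parametrized by the Teichm\"uller space of $\partial_0N$; see \cite[Chapter~7]{cm}. The curve $\gamma$ is loxodromic throughout this connected family. Its length is at most twice its length on the conformal boundary~\cite{bers}, which can be made arbitrarily small. Hence ${\rm tr}\,\gamma$ is nonconstant on some curve of ${\rm SL}_2(\CC)$ characters on which the cores of the bound cusps have trace $\pm2$. An ideal point where ${\rm tr}\,\gamma$ has a pole gives the action~\cite{cs}.

The group of a marked face fixes a vertex, because its two generators and their product do. So there is an equivariant map from the universal cover to the tree that is constant on each lift of a marked face, and on the lifts of the core circles foliating the bound cusps. The dual surface is admissible. By the usual surgeries we make it incompressible and $\partial_0$--incompressible while keeping it dual to the action. Then its boundary cannot be isotoped off $\gamma$, and in (1) has nonzero algebraic intersection with $\gamma$. Choose a component with the same property. It is not a disc, since $\partial_0N$ is incompressible.

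If this surface is not reduced, compress it along an annulus to a bound cusp, as in~\cite{agol}. This preserves both kinds of incompressibility, the Euler characteristic, and the boundary in $\partial_0N$. It adds two boundary circles, creates no disc, and splits off an annulus at most once for each boundary curve in $\partial_0N$. So the process stops, and one of the resulting components is the required surface.
\end{proof}

\section{Volumes of collars}\label{sec:collars}

At the last step of the induction we remove a product neighborhood of part of the boundary. The lemmas of this section estimate its volume.

\begin{define}
A \emph{collar with $k$ ends} is a patterned manifold $\Sigma\times[0,1]$, where $\Sigma$ is a planar surface with $k\geq3$ boundary circles, such that $\Sigma\times\{0\}$ is a face and the components of $\partial\Sigma\times[0,1]$ are cusps. We require the pattern in the interior of $\Sigma\times\{1\}$ to be connected, and to divide $\Sigma\times\{1\}$ into discs and $k$ annuli, one at each boundary circle. These annuli are the \emph{end faces}. An end face with two vertices is a \emph{bigon}.
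\end{define}

\begin{lemma}\label{lem:collar}
If a sound collar $B$ has $k$ ends, and $d$ of its end faces are pairwise disjoint, then
\[ \vol(B)\ \geq\ \Big(\frac{k-2}{2}+\frac d4\Big)\voct. \]
\end{lemma}

\begin{proof}
Let $Q=\Sigma\times\{0\}$. An incompressible annulus from $Q$ to $Q$ is parallel into $Q$. One from $Q$ to another face is vertical and finishes in an end face, so it is parallel to a cusp. Since $B$ has more than two faces, Lemma~\ref{lem:survive} places $Q$ and its cusps in one piece. At the far end of each of these cusps, the piece has a face that lies in the corresponding end face and is not a disc. Apply Lemma~\ref{lem:miyamoto} to $Q$ and $d$ such faces.
\end{proof}

Let $\Theta$ be the collar with three ends whose pattern is a circle with three bigons inserted along it, these being the end faces.

\begin{lemma}\label{lem:theta}
The collar $\Theta$ is hyperbolic, and $\vol(\Theta)>\frac32\,\voct$.
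\end{lemma}

\begin{proof}
Use coordinates $(x,y,t)$ on upper half-space, and set $h=\sqrt5/2$. Let $P$ be the region over $[0,\frac12]\times[0,h]$ that lies above two hemispheres: $S_1$, with center $(0,0)$ and radius $1$, and $S_2$, with center $(\frac12,h)$ and radius $1/\sqrt2$. The hemispheres are orthogonal. The angle between $S_1$ and $x=\frac12$ is $\pi/3$, the angle between $S_2$ and $x=0$ is $\pi/4$, and all other dihedral angles are $\pi/2$.

The reflections in $x=0$, $x=\frac12$ and $S_1$ generate the extended modular group, which contains the thrice-punctured sphere group $\Gamma(2)$ with index $12$. The union of the images of $P$, modulo $\Gamma(2)$, is right-angled. It has one face from $y=0$, three bigons from $y=h$, and two hexagons from $S_2$. This is $\Theta$, so $\vol(\Theta)=12\,\vol(P)$.

Now $\vol(P)=\iint dx\,dy/(2t^2)$, where $t$ is the height of the higher hemisphere. The line $x+\sqrt5\,y=2$ separates the parts of the rectangle where $S_1$ and $S_2$ are higher. These parts have areas $7/(8\sqrt5)$ and $3/(8\sqrt5)$, and the mean values of $t^2$ on them are $5/7$ and $7/18$. By Jensen's inequality,
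\[
\vol(\Theta)\ \geq\ \frac{12}{\sqrt5}\Big(\frac{49}{80}+\frac{27}{56}\Big)\ >\ 5.87\ >\ \tfrac32\,\voct. \qedhere
\]
\end{proof}

We need one more example, which has only two ends. Draw the complete graph $K_4$ on a sphere, and remove two small discs centered on opposite edges. Add the boundaries of these discs to the pattern, attach an annular face along each, and join these two faces by an annular cusp. Let $L$ be the solid torus with this boundary in which the cusp is longitudinal.

\begin{lemma}\label{lem:L}
The patterned manifold $L$ is hyperbolic, and $\vol(L)\geq\frac12\,\voct$.
\end{lemma}

\begin{proof}
Take the region over the strip $0\leq y\leq\sqrt3/2$ that lies above the hemispheres of radius $1/\sqrt2$ centered at $(n,0)$ and $(n+\frac12,\sqrt3/2)$, for $n\in\ZZ$. It is right-angled, and its quotient by $x\mapsto x+2$ is $L$. Apply Lemma~\ref{lem:miyamoto} to the two annular faces.
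\end{proof}

\section{The lower volume bound}\label{sec:induction}

We now prove Theorem~\ref{thm:pattern}, and deduce the results of the introduction.

Suppose that \eqref{eqn:goal} fails. Volumes of hyperbolic 3--orbifolds are well ordered, and each occurs finitely often~\cite{dm}. So we may fix a counterexample $N$ such that every simpler hyperbolic patterned manifold satisfies \eqref{eqn:goal} for all markings.

If $\eps(N)=1$ or $2$, we can make a cusp free by unmarking at most $\eps(N)$ faces, and the result is still a counterexample. Hence we assume $\eps(N)\leq 1/2$. Note that $p(N)\geq1$.

We record how the pattern changes under a cut $C$. If $\partial C$ meets a pattern component that has a vertex, then after cutting, the component containing this vertex has at least two further vertices on $\partial C$. A trivalent graph has an even number of vertices, so that component has at least four. Free cusps and ridges also persist. Thus a non-separating connected cut does not increase $\eps$.

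\begin{lemma}\label{lem:principle}
Every connected nontrivial cut separates $N$ into parts $Z_1$, $Z_2$ with $\eps(Z_1)+\eps(Z_2)>\eps(N)$.
\end{lemma}

\begin{proof}
Otherwise $\sum_Z\eps(Z)\leq\eps(N)$. Then \eqref{eqn:cut} and Lemmas~\ref{lem:pieces} and~\ref{lem:simpler} show that $N$ satisfies \eqref{eqn:goal}.
\end{proof}

\begin{lemma}\label{lem:reduce}
The surface $\partial_0N$ is incompressible and planar, every free cusp is a disc, and $\eps(N)\leq1/4$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:simpler} and~\ref{lem:tight}, a compressing disc of least weight is a nontrivial cut. Since $a>0$, it has weight at least $5$, and both sides have $\eps=0$. This contradicts Lemma~\ref{lem:principle}, so $\partial_0N$ is incompressible.

By the same lemmas, an essential surface becomes a nontrivial cut once its shortcuts are removed. Lemma~\ref{lem:exist}(1) now shows that $\partial_0N$ is planar. In particular there are no torus cusps.

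If there is a free annular cusp, apply Lemma~\ref{lem:exist}(2) to its core. The resulting cut crosses this cusp, so both sides have a free cusp and $\eps=0$. Finally, if $\eps(N)=1/2$, apply Lemma~\ref{lem:exist}(2) to a ridge, which is a closed geodesic. Both sides then have a vertex and $\eps\leq1/4$. Each conclusion contradicts Lemma~\ref{lem:principle}.
\end{proof}

Fix a component $K$ of the pattern with the largest number of vertices. Either $K$ has at least four vertices and $\eps(N)=0$, or $K$ is a theta graph and $\eps(N)=1/4$. Let $F$ be the component of $\partial_0N$ containing $K$, and let $\widehat F$ be the sphere obtained by collapsing each leg of $F$ to a point. The closures of the components of $\widehat F-K$ are discs, which we call \emph{cells}. Two cells either share an edge, and are called \emph{adjacent}, or are disjoint.

\begin{lemma}\label{lem:clique}
Suppose exactly $n$ cells contain legs, and they are pairwise adjacent. Then $n=2$ and $K$ is a circle, or $n=3$ and $K$ is a theta graph, or $n=4$ and $K=K_4$.
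\end{lemma}

\begin{proof}
Since $N$ is not a ball, $n\geq1$. Shrink each of the $n$ cells slightly, and join each pair by a short arc across a common ridge. This draws a complete graph on $\widehat F$, so $n\leq4$. The complementary regions are discs in $F$. Their boundaries have weight $0$ if $n=1$, weight $2$ if $n=2$, and weight $3$ otherwise. Now apply Lemma~\ref{lem:convex}(1).
\end{proof}

\begin{lemma}\label{lem:three}
At least three cells contain legs. If $K$ is a theta graph, then $F$ has exactly three legs.
\end{lemma}

\begin{proof}
If fewer than three cells contain legs, then by Lemma~\ref{lem:clique} there are two, and they are disjoint. Their boundaries, pushed slightly inward, are isotopic nontrivial curves in disjoint unmarked faces. By Lemma~\ref{lem:convex}(3) there is a free annular cusp, contrary to Lemma~\ref{lem:reduce}.

Suppose $K$ is a theta graph and some cell contains two legs. Its boundary is not parallel to a leg, so by Lemma~\ref{lem:convex}(2) we may apply Lemma~\ref{lem:exist}(2) to it. The resulting cut crosses $K$. One side has a pattern component with at least four vertices, and the other has a vertex. This contradicts Lemma~\ref{lem:principle}.
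\end{proof}

\subsection{Accidental curves}
A simple closed curve in $F$ is \emph{accidental} if it is not parallel to a leg, but cobounds an embedded annulus in $N$ with the core of a bound cusp. Such an annulus is essential. By Lemma~\ref{lem:convex}(2), an accidental curve cannot have weight $0$. So it has weight at least $2$, and if its weight is $2$ it has no shortcut. When $K$ is a theta graph there are no accidental curves, so in this subsection we assume $\eps(N)=0$.

A \emph{twig} is a disc $D\subset\widehat F$ with the following properties: $\partial D$ is accidental, misses the cusps and has weight $2$; the pattern component crossed by $\partial D$ meets $D$ in a single arc; and $D$ does not contain $K$. There is a leg in $D$ on each side of the arc, since otherwise $\partial D$ could be isotoped to have weight $0$. A twig contains no cell, because it meets $K$ in at most an arc.

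\begin{lemma}\label{lem:twig}
Let $Y\subset\widehat F$ be a union of pairwise disjoint twigs and of cells that contain legs. Then any accidental curve disjoint from $Y$ is isotopic in $F-Y$ to the boundary of a twig.
\end{lemma}

\begin{proof}
Choose $\gamma$ of least weight in its isotopy class in $F-Y$. Suppose it has a shortcut $E$, with $\partial E=\beta\cup\beta'$.

If the boundaries of the twigs of $Y$ meet $E$, take an outermost arc $d$ of intersection, cutting off a subarc $b$ of $\beta$. Then $w(d)\leq w(b)$, for otherwise replacing $d$ by $b$ would give an accidental curve of weight less than $2$. So we can move $\beta$ past $d$ and still have a shortcut. Repeating this, we make $\partial E$ miss the twigs. It misses the cells of $Y$ too, since $\beta$ would have to cross $K$ twice to visit one. Each twig and cell of $Y$ contains a leg and $E$ does not, so $E\cap Y=\emptyset$. This contradicts the choice of $\gamma$.

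Hence the annulus bounded by $\gamma$ is a nontrivial cut. By Lemma~\ref{lem:principle}, one side has $\eps>0$. On that side there is no free cusp, and no pattern component has more than two vertices. So the disc of $\widehat F$ on that side is a twig.
\end{proof}

\begin{lemma}\label{lem:private}
If a twig $D$ meets $K$, then each of the two cells that it meets contains a leg outside $D$.
\end{lemma}

\begin{proof}
Let the cells be $X_1$ and $X_2$, and suppose all legs of $X_1$ lie in $D$. The boundary of a neighborhood of $D\cup X_1$ is then isotopic in $F$ to $\partial D$. By Lemma~\ref{lem:twig}, it can be moved in the complement of $D\cup X_1$ to bound a twig $D'$. As $D'$ cannot contain $X_1$, it is disjoint from $D$, and $D\cup D'$ contains every leg. By Lemma~\ref{lem:three}, $D'$ does not lie in $X_2$. It lies in no other cell either, or else the boundary of that cell would push inward to an accidental curve of weight $0$. So $D'$ meets $K$, between two cells $X_3$ and $X_4$.

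Suppose $X\in\{X_1,X_2\}$ and $X'\in\{X_3,X_4\}$ are disjoint. Then $D\cup X$ and $D'\cup X'$ are disjoint discs, and a curve separating them is accidental. No such curve bounds a twig, since each side contains a cell. This contradicts Lemma~\ref{lem:twig}.

So the cells containing legs are pairwise adjacent. By Lemma~\ref{lem:clique}, $K=K_4$, with $D$ and $D'$ on opposite edges. Cut $N$ along two parallel annuli running from $\partial D$ and $\partial D'$ to a bound cusp. The region between them is $L$, and the other two regions have $\eps\leq1/4$. Their pieces have smaller volume than $N$. By \eqref{eqn:cut} and Lemmas~\ref{lem:pieces} and~\ref{lem:L}, we obtain $\vol(N)\geq(p(N)-\frac14-\frac14+\frac12)\,\voct$, a contradiction.
\end{proof}

\subsection{The final cut}
We cut off all the twigs at once, together with a collar of what remains of $F$.

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
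Choose disjoint twigs $D_1,\dots,D_j$, with $j\geq0$, whose boundaries are pairwise non-isotopic in $F$. Do this so as to maximize the number of legs they contain minus $j$. Let $R$ be the closure of $F-\bigcup D_i$. It has at least three boundary circles. Every accidental curve in $R$ is parallel to one of them. Otherwise Lemma~\ref{lem:twig} would give a twig enclosing at least two boundary circles of $R$, and using it in place of the $D_i$ that it contains would contradict maximality.

Take annuli $C_i$ from $\partial D_i$ to the bound cusps, made disjoint by cut and paste. By Lemma~\ref{lem:principle}, each $C_i$ separates; let $T_i$ be the side containing $D_i\cap F$. Put $F_0=R\cup C_1\cup\dots\cup C_j$. Let $Z\cong F_0\times[0,1]$ be a collar neighborhood of $F_0$ in the closure of $N-\bigcup T_i$, let $C_0$ be its frontier, and let $N'$ be the region beyond $C_0$.

The surface $C_0$ has all its boundary on bound cusps. It is $\pi_1$--injective, being homotopic to $R$, and it is reduced by the previous paragraph. So $C_0\cup\dots\cup C_j$ is a cut, with complementary components $T_1,\dots,T_j$, $Z$ and $N'$. We have $\eps(T_i)\leq1/4$ and $p(Z)=0$. Also $\eps(N')\leq1$, since each boundary circle of $C_0$ is a leg of $N'$ or lies on a free cusp. We claim that
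\begin{equation}\label{eqn:collar}
\vol(Z)\ \geq\ \big(1+j/4-\eps(N)\big)\,\voct.
\end{equation}
Granting this, the pieces of $N'$ and of the $T_i$ have smaller volume than $N$. Then \eqref{eqn:cut} and Lemma~\ref{lem:pieces} give \eqref{eqn:goal} for $N$, which is the desired contradiction.

The pattern on $F_0$ arises from that on $F$ by replacing each twig $D_i$ with a bigon $C_i$. Let $K_0$ be the component coming from $K$, and let $K_1,\dots,K_s$ be the other components that contain some $\partial D_i$. Suppose $K_l$ contains $j_l$ of these curves. Let $\Sigma_l\subset F_0$ be the union of a regular neighborhood of $K_l$ with all its complementary discs. By Lemma~\ref{lem:convex}(1) these discs contain no part of the pattern, so the $\Sigma_l$ are disjoint.

Each $\Sigma_l$ has at least three boundary circles. If $j_l=0$, this is Lemma~\ref{lem:three}. Otherwise it holds because $\partial D_i$ is not trivial, not isotopic to another $\partial D_{i'}$, and not isotopic to a curve of weight $0$.

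The vertical annuli over $\partial\Sigma_l$ lift to incompressible tori in $M(Z)$. Regarding these annuli as cusps, $B_l=\Sigma_l\times[0,1]$ is a sound collar, and $\vol(Z)\geq\sum\vol(B_l)$. The bigons $C_i$ give disjoint end faces, so $\vol(B_l)\geq j_l\,\voct/4$ by Lemma~\ref{lem:collar}. It remains to prove
\[ \vol(B_0)\ \geq\ \big(1+j_0/4-\eps(N)\big)\,\voct. \]

If $B_0$ has at least four ends, this is Lemma~\ref{lem:collar}. So assume it has three. Call a cell \emph{loaded} if it contains a leg outside the $j_0$ twigs that meet $K$. There are $3-j_0$ loaded cells.

Suppose $j_0=0$. If $K$ is a theta graph, use Lemma~\ref{lem:collar} with $d=1$. If not, two of the three loaded cells are disjoint by Lemma~\ref{lem:clique}, and we use $d=2$.

Suppose $j_0\geq1$, so that $K$ has at least four vertices. Form a graph whose vertices are the cells containing legs, and whose edges are the $j_0$ twigs. By Lemma~\ref{lem:private}, each vertex of degree one is loaded, and so is each isolated vertex. If $j_0=1$, the graph is a single edge. If $j_0=3$, it is a triangle or a triple edge. All of these contradict Lemma~\ref{lem:clique}. So $j_0=2$. Since only one cell is loaded, the two twigs, say $D_1$ and $D_2$, join the same cells $X_1$ and $X_2$. By Lemma~\ref{lem:three}, the loaded cell is a third cell $X_3$.

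Join $D_1$ to $D_2$ by an arc in $X_1$ and an arc in $X_2$. The complement of a neighborhood of the two twigs and the two arcs consists of two discs, each bounded by a curve of weight $2$. One of them contains $X_3$; call its boundary $\delta$. The other has no legs, so by Lemma~\ref{lem:convex}(1) it meets the pattern in a single arc.

In $B_0$, mark the face $\Sigma_0\times\{0\}$, and take the annulus from $\delta$ to the cusp at the end corresponding to $X_3$. A shortcut would move $\delta$ into one of the two disc faces that it meets, which is impossible. By Lemma~\ref{lem:tight}(2), this annulus has incompressible preimage in $M(B_0)$, and it has $a=1/2$. One side of it is $\Theta$. So Theorem~\ref{thm:ast} and Lemma~\ref{lem:theta} give $\vol(B_0)\geq\vol(\Theta)>\frac32\,\voct$. This establishes \eqref{eqn:collar} in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
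Truncate the cusps of $N$, take its geodesic boundary components as faces, and mark the $p$ thrice-punctured spheres. Then $\eps(N)\leq2$, and $\eps(N)=0$ if there is a free cusp. Apply Theorem~\ref{thm:pattern}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Theorem~\ref{thm:main} gives the lower bound. The exterior of the planar graph $K_4\subset S^3$ is the double of a regular ideal octahedron along four alternate faces, so it has volume $2\,\voct$. All thrice-punctured spheres are isometric, so we may glue $n$ copies of this exterior in a chain. The result is the exterior of a graph in $S^3$ with $2n+2$ vertices, and its volume is $2n\,\voct$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pants}]
By Adams~\cite{adams}, the spheres are isotopic to disjoint totally geodesic ones; no two are parallel, since their complement is connected. Cut along them, and apply Theorem~\ref{thm:main} with $p=2k$.
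\end{proof}

\end{document}
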